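# Testing Gaussian Copulas in Arbitrary Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian copula, or nonparanormal, model underlies many rank-based methods for high-dimensional data, yet the available tests of this model are calibrated only in fixed dimension. We construct a rank test whose null distribution is within $O(n^{-1/2})$ of the standard normal law, uniformly over *all dimensions, all correlation matrices and all continuous margins*. We also determine the minimax detection boundary against Gaussian scale mixtures, and show that the test attains it. For $t$ copulas with $\nu$ degrees of freedom and effective rank at least $r$, the boundary is $\nu\asymp r\sqrt n$. Finally, we give a second rank test that is asymptotically valid with the same uniformity. Against uncorrelated $t$ copulas of growing dimension, it matches the power of an oracle that knows the margins and the correlation matrix.

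*Keywords: Gaussian copula, nonparanormal model, goodness-of-fit, minimax testing, Meyer's inequalities*

## 1 Introduction

A random vector in $\mathbb R^p$ has a Gaussian copula if it can be written as $(f_1(z_1),\dots,f_p(z_p))$, where the functions $f_j$ are strictly increasing and $\mathbf z\sim N(0,R)$ for a correlation matrix $R$ (Klaassen and Wellner, 1997). Under the name *nonparanormal*, this model is a standard basis for high-dimensional graphical modeling (Liu et al., 2009, 2012; Xue and Zou, 2012). It is also widely used in finance, where its main competitor is the $t$ copula.

Many tests of the model have been proposed (Malevergne and Sornette, 2003; Genest et al., 2009; Amengual and Sentana, 2020; Can et al., 2020; Woźny et al., 2024). Their theory concerns a fixed dimension or a single pair of variables. The high-dimensional theory of empirical copulas has been directed at association measures and independence (Bücher and Pakzad, 2024). There are also high-dimensional tests of normality (Chen and Xia, 2023) and of ellipticity. For the latter, Wang and Lopes (2024) allow any covariance matrix when $p\asymp n$, and Wu et al. (2026) allow $\log p=o(n^{1/14})$ when correlations are bounded away from $\pm1$. These tests do not address our hypothesis, since it leaves the margins arbitrary. We know of no calibrated test of the Gaussian copula in growing dimension, nor of any result identifying which departures can be detected there.

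This paper addresses both questions. Given i.i.d. observations $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^p$ with continuous margins, we test
$$
\mathsf H_0:\ \text{the copula of }\mathbf x_1\text{ is Gaussian}\qquad\text{versus}\qquad \mathsf H_1:\ \text{it is not}.
$$
The matrix $R$ is unknown and may be singular, and no relation between $p$ and $n$ is assumed.

Our test rests on an identity involving three observations. Put
$$
s_j=\operatorname{sgn}(x_{1j}-x_{2j}),\quad t_j=\operatorname{sgn}(x_{1j}-x_{3j}),\quad a_j=\tfrac12(s_j+t_j),\quad b_j=\tfrac12(s_j-t_j).
$$
Under $\mathsf H_0$,
$$
\operatorname{cov}(a_j^2,a_k^2)=\mathbf E(a_ja_k)\,\mathbf E(b_jb_k)\qquad\text{for all }j,k. \tag{1}
$$
This is a rank analogue of Isserlis' formula, and it is a rearrangement of the formula of Esscher (1924) for the variance of Kendall's tau. After summation over $j,k$, each side becomes the second moment of an observable quantity, so we can compare two estimates of the same number. Wang and Lopes (2024) use this type of comparison, with two kurtosis estimates, for elliptical models. Here the comparison is exactly unbiased, which matters because a small bias in each of $p^2$ terms could overwhelm the signal.

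Theorem 1 gives a uniform Berry–Esseen bound for the resulting statistic. Theorems 2 and 3 show that it is minimax rate optimal against Gaussian scale mixtures, and Theorem 4 gives a second test with sharp local power. A screening step makes either test consistent against every fixed alternative.

The main difficulty is to control sums of discontinuous functions of Gaussian variables with arbitrary correlations. We obtain upper bounds from Meyer's inequalities, following a method of Nourdin and Nualart (2020). The matching lower bound on the variance comes from the fact that exactly one of three distinct numbers is their median.

**Notation and conventions.** We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. For a random vector or matrix, $\|\cdot\|_{L^q}$ is the $L^q$ norm of its Euclidean or Frobenius norm. The effective rank of $R$ is
$$
\mathtt r(R)=p^2/\|R\|_F^2\in[1,p].
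$$
The relation $u\lesssim v$ means $u\le Cv$, where $C$ is absolute or depends only on a moment order $q$. If both $u\lesssim v$ and $v\lesssim u$, we write $u\asymp v$. The level $\alpha\in(0,1/2)$ is fixed, $z_\alpha=\Phi^{-1}(1-\alpha)$, and $0/0=0$.

## 2 Method

Divide the sample into $m=\lfloor n/9\rfloor$ groups of nine, and each group into three triples. The triples in a group produce independent pairs of vectors $(\mathbf a,\mathbf b)$, $(\mathbf a',\mathbf b')$ and $(\mathbf a'',\mathbf b'')$. Define
$$
A=\|\mathbf a\|^2-\tfrac23p,\qquad B=\langle \mathbf a',\mathbf b''\rangle,\qquad Y=A^2-B^2. \tag{2}
$$
Exchangeability gives $\mathbf E(a_j^2)=2/3$. Hence $\mathbf E(A^2)$ and $\mathbf E(B^2)$ are the sums over $j,k$ of the left and right sides of (1). If $Y_1,\dots,Y_m$ are the values of $Y$ in the $m$ groups, our statistic is
$$
T_n=\frac{\sum_{i=1}^mY_i}{(\sum_{i=1}^mY_i^2)^{1/2}}.
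$$
We reject when $T_n>z_\alpha$. The computation takes $O(np)$ operations and requires no estimate of $R$.

### 2.1 A statistic based on normal scores

The second test uses $K=\lfloor n^{1/3}\rfloor$ groups of size $\ell+9$, where $\ell=\lfloor n/K\rfloor-9$. We take $n$ large enough that $\ell\ge3$. For $y\in\mathbb R^\ell$ and $\zeta\sim N(0,I_\ell)$, let
$$
\Gamma(y)=yy^\top-I_\ell,\qquad M(y)=\mathbf E\big(\Gamma(\zeta)\,\big|\,\zeta\text{ has the same ranks as }y\big).
$$
Thus $M$ is a matrix version of the classical normal scores. For $\ell\times\ell$ matrices, define
$$
[G,H]=\sum_iG_{ii}H_{ii}-\frac{2}{\ell-1}\sum_{i\ne i'}G_{ii'}H_{ii'}. \tag{3}
$$
Within a group, let $y_j\in\mathbb R^\ell$ list the $j$th coordinates of the first $\ell$ observations, and compute $Y$ from the other nine. Set
$$
\widehat G=\sum_{j=1}^pM(y_j),\qquad W=[\widehat G,\widehat G]+\frac{\sqrt\ell}{\log n}\,Y.
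$$
The last term prevents degeneracy of the variance. With $W_1,\dots,W_K$ denoting the values in the groups, we reject when
$$
\widetilde T_n=\frac{\sum_{i=1}^KW_i}{(\sum_{i=1}^KW_i^2)^{1/2}}>z_\alpha.
$$

### 2.2 Screening for other departures

For $S\subset\{1,\dots,p\}$, let $C_S$ be the copula of the coordinates in $S$, and let
$$
\widehat C_S(u)=\tfrac1n\#\{i:\operatorname{rank}(x_{ij})\le nu_j\text{ for all }j\in S\}.
$$
Write $\operatorname{dist}(\cdot)$ for the supremum distance to the set of Gaussian copulas. With $\lambda_n=8\sqrt{\log(np)/n}$, define
$$
\mathsf E_n=\{\operatorname{dist}(\widehat C_S)>|S|\lambda_n\text{ for some }S\}.
$$
Either test may be enlarged by also rejecting on $\mathsf E_n$. This is the power enhancement device of Fan et al. (2015). To save computation one may screen only pairs, at the price of seeing only bivariate departures.

## 3 Theory

The following model contains both the null hypothesis and our main alternatives.

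**Assumption 1.** *The observations satisfy $x_{ij}=f_j(\xi_iz_{ij})$, where each $f_j$ is strictly increasing, the vectors $\mathbf z_i$ are i.i.d. $N(0,R)$ for a correlation matrix $R$, and the $\xi_i$ are i.i.d. positive variables independent of the $\mathbf z_i$.*

**Remarks.** The null hypothesis is the case $\xi_i\equiv1$. No moments of $\xi_i$ are required. We measure its variability by
$$
w_k=\mathbf E\min\{1,|\log(\xi_1/\xi_2)|^k\},\qquad k=2,4.
$$
Note that $w_4\le w_2$, and that $w_2=0$ only when $\xi_1$ is constant.

**Examples.**

- The $t$ copula with $\nu\ge1$ degrees of freedom has $\xi_1^{-2}\sim\chi^2_\nu/\nu$. In this case $w_2\asymp1/\nu$ and $w_4\lesssim1/\nu^2$ (Lemma C.2).
- If $\xi_1=e$ with probability $\epsilon$ and $\xi_1=1$ otherwise, then $w_2=w_4=2\epsilon(1-\epsilon)$.

**Theorem 1.** *There is an absolute constant $C$ such that, under $\mathsf H_0$, for all $n\ge9$, $p\ge1$, correlation matrices $R$ and continuous margins,*
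$$
\sup_{t\in\mathbb R}|\mathbf P(T_n\le t)-\Phi(t)|\le \frac{C}{\sqrt n}.
$$

**Theorem 2.** *If Assumption 1 holds with $n\ge9$, $\mathtt r(R)\ge r\ge2$ and $w_2>0$, then*
$$
\mathbf P(T_n\le z_\alpha)\lesssim(1+z_\alpha^2)\,\frac{w_4+r^{-2}}{n\,w_2^2}.
$$

To state the matching lower bound, let $\mathscr A(r,\epsilon)$ be the set of laws in Assumption 1 with $\mathtt r(R)\ge r$ and $w_2\ge\epsilon$. Let $\mathscr T(r,\nu)$ be the set of laws having a $t$ copula with $\nu$ degrees of freedom and $\mathtt r(R)\ge r$.

**Theorem 3.** *Let $p\ge r\ge2$, $\epsilon\in(0,1/2]$ and $\nu\ge1$ vary arbitrarily with $n$, and put*
$$
\epsilon_n^*=\frac1n+\frac1{r\sqrt n}.
$$

*(a) If $\epsilon/\epsilon_n^*\to\infty$, then $\mathbf P(T_n>z_\alpha)\to1$ uniformly over $\mathscr A(r,\epsilon)$. If $\nu/(r\sqrt n)\to0$, the same holds over $\mathscr T(r,\nu)$.*

*(b) Let $\phi_n$ be any tests with $\limsup_n\sup_{\mathsf H_0}\mathbf E(\phi_n)\le\alpha$. If $\epsilon/\epsilon_n^*\to0$, then $\limsup_n\inf_{\mathscr A(r,\epsilon)}\mathbf E(\phi_n)\le\alpha$. If $\nu/(r\sqrt n)\to\infty$, the same holds with $\mathscr T(r,\nu)$.*

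**Remarks.** The lower bound applies to all tests, including those that know the margins. If $R$ has bounded operator norm and $p\asymp n$, then $\mathtt r(R)\asymp n$, and $T_n$ detects $t$ copulas whenever $\nu=o(n^{3/2})$. By contrast, any single pair of coordinates is indistinguishable from a Gaussian pair once $\nu\gg\sqrt n$ (Lemma C.3).

The optimality in Theorem 3 is a worst-case statement over the class $\mathtt r(R)\ge r$. At the identity matrix, we can also attain the best constant.

**Theorem 4.** *(a) As $n\to\infty$, we have $\sup|\mathbf P(\widetilde T_n\le t)-\Phi(t)|\to0$, where the supremum is over all $t$, all $p$ and all laws in $\mathsf H_0$.*

*(b) Suppose that $p/\log^2n\to\infty$ and $p\sqrt n/(\sqrt2\,\nu)\to h\in(0,\infty)$. Under a $t$ copula with $\nu$ degrees of freedom and $R=I_p$,*
$$
\mathbf P(\widetilde T_n>z_\alpha)\to\Phi(h-z_\alpha).
$$
*No test of asymptotic level $\alpha$ has larger limiting power, even for the simple hypothesis $N(0,I_p)$ against the multivariate $t$ distribution with scatter matrix $I_p$.*

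**Proposition 1.** *Let $n\ge2$. Under $\mathsf H_0$, we have $\mathbf P(\mathsf E_n)\le1/n$. Under any law with continuous margins such that $\operatorname{dist}(C_S)>2|S|\lambda_n$ for some $S$, we have $\mathbf P(\mathsf E_n)\ge1-1/n$.*

**Remarks.** Screening therefore changes the level by at most $1/n$ and never lowers the power. The Gaussian copulas of a given dimension form a compact set, so screening over all $S$ gives consistency against every fixed non-Gaussian copula. Our results are theoretical: the constants are not optimized, and we have not studied finite-sample performance numerically.

# Supplementary Material

Appendix A establishes two facts used throughout. Appendices B–E prove the results of Section 3, and Appendix F states the background results on which they rely.

## A Preliminaries

Our statistics depend only on ranks, so we take each $f_j$ to be the identity. We write
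$$
F=\|R\|_F^2,\qquad g(x)=\frac2\pi\arcsin x,\qquad \kappa=\frac{\xi_1^2}{\sqrt{(\xi_1^2+\xi_2^2)(\xi_1^2+\xi_3^2)}}.
$$
Recall that the signs of two centered jointly normal variables with correlation $\rho$ have covariance $g(\rho)$. In particular, $\mathbf E(s_jt_j\mid\xi)=g(\kappa)$. Since $a_j^2=(1+s_jt_j)/2$, it follows that $\mathbf Eg(\kappa)=1/3$.

**Lemma A.1.** *Under Assumption 1, with $\rho=R_{jk}$,*
$$
\operatorname{cov}(a_j^2,a_k^2)-\mathbf E(a_ja_k)\mathbf E(b_jb_k)=\frac{\operatorname{var}g(\kappa)-\operatorname{var}g(\kappa\rho)}4\ge\frac{1-\rho^2}4\operatorname{var}g(\kappa).
$$
*In particular, (1) holds under $\mathsf H_0$, where $\kappa=1/2$.*

*Proof.* Given the scales, the four differences defining $s_j,t_j,s_k,t_k$ are normal with the correlation matrix in Lemma F.1. Hence
$$
\begin{aligned}
4\operatorname{cov}(a_j^2,a_k^2)&=\mathbf E\big(g(\kappa)^2+g(\rho)^2-g(\kappa\rho)^2\big)-(\mathbf Eg(\kappa))^2,\\
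2\mathbf E(a_ja_k)&=g(\rho)+\mathbf Eg(\kappa\rho),\\
2\mathbf E(b_jb_k)&=g(\rho)-\mathbf Eg(\kappa\rho).
\end{aligned} \tag{4}
$$
Subtracting gives the equality.

For $x\in(0,1)$, we have $|\frac{d}{dx}g(x\rho)|\le|\rho|\,g'(x)$. Thus $|g(\kappa\rho)-g(\kappa'\rho)|\le|\rho|\,|g(\kappa)-g(\kappa')|$ for an independent copy $\kappa'$ of $\kappa$. Squaring and taking expectations yields $\operatorname{var}g(\kappa\rho)\le\rho^2\operatorname{var}g(\kappa)$. ∎

**Lemma A.2.** *Let $\zeta_1,\dots,\zeta_p\in\mathbb R^d$ be centered and jointly normal with $\operatorname{cov}(\zeta_j,\zeta_k)=R_{jk}I_d$. Let $\psi$ be an even function from $\mathbb R^d$ into a Euclidean space, with $\mathbf E\psi(\zeta_1)=0$. Then, for $2\le q<\infty$,*
$$
\Big\|\sum_{j=1}^p\psi(\zeta_j)\Big\|_{L^q}\lesssim\sqrt F\,\|\psi(\zeta_1)\|_{L^q}.
$$
*The constant depends only on $q$.*

*Proof.* First let $\psi$ be scalar. By density of polynomials in $L^q$, followed by symmetrizing and centering, we may assume that it is a polynomial. Let $L=\Delta-x\cdot\nabla$ be the Ornstein–Uhlenbeck operator. The Hermite expansion of $\psi$ provides an even, centered polynomial $u$ with $Lu=\psi$.

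Write $\zeta_j=Zv_j$, where $Z$ is a $d\times p$ standard normal matrix and $\langle v_j,v_k\rangle=R_{jk}$. Put $U(Z)=\sum_ju(Zv_j)$. Since the $v_j$ are unit vectors, $LU=\sum_j\psi(\zeta_j)$. Also,
$$
\|\nabla^2U\|_F^2=\sum_{j,k}R_{jk}^2\,\langle\nabla^2u(\zeta_j),\nabla^2u(\zeta_k)\rangle .
$$
The triangle inequality in $L^{q/2}$ and the Cauchy–Schwarz inequality give $\|\nabla^2U\|_{L^q}\le\sqrt F\,\|\nabla^2u\|_{L^q}$. Applying (9) from Appendix F to both $U$ and $u$,
$$
\|LU\|_{L^q}\lesssim\|\nabla^2U\|_{L^q}\le\sqrt F\,\|\nabla^2u\|_{L^q}\lesssim\sqrt F\,\|\psi\|_{L^q}.
$$

For vector-valued $\psi$, apply the scalar bound to $\langle\theta,\psi\rangle$, raise it to the power $q$, and average over a standard normal vector $\theta$. ∎

## B Proof of Theorem 1

By Lemma F.3, it suffices to show that
$$
\mathbf E(Y)=0,\qquad \|Y\|_{L^4}\lesssim F,\qquad \operatorname{var}(Y)\gtrsim F^2. \tag{5}
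$$
The first statement follows by summing (1).

For the second, note that $a_j$ and $b_j$ are odd functions of the three values in column $j$ of their triple. Thus $a_j^2-2/3$ and $a_j'b_j''$ are bounded, even, centered functions of three and six variables, respectively. Lemma A.2 gives $\|A\|_{L^8}+\|B\|_{L^8}\lesssim\sqrt F$, and the bound on $Y$ follows.

The third statement follows from the independence of $A$ and $B$ and the next lemma. ∎

**Lemma B.1.** *Under $\mathsf H_0$, we have $\mathbf E(A^2)\ge3F/(4\pi^2)$ and $\operatorname{var}(A^2)\ge\frac12(\mathbf EA^2)^2$.*

*Proof.* We have $|g(\rho/2)|\le|g(\rho)|/2$ and $|g(\rho)|\ge2|\rho|/\pi$. So (4) gives
$$
\mathbf E(A^2)=\frac14\sum_{j,k}\big(g(R_{jk})^2-g(R_{jk}/2)^2\big)\ge\frac{3F}{4\pi^2}.
$$

For $i=1,2,3$, let $A_i+2p/3$ be the number of coordinates in which observation $i$ is not the median of the triple. Each $A_i$ has the law of $A=A_1$, and $A_1+A_2+A_3=0$. Any three numbers with sum zero satisfy $\sum_iA_i^4=\frac12(\sum_iA_i^2)^2$. Jensen's inequality now gives $3\mathbf E(A^4)\ge\frac92(\mathbf EA^2)^2$, which is the second claim. ∎

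## C Power and the detection boundary

### C.1 Proof of Theorem 2

Let $\mu=\mathbf E(Y)$. Since $F\le p^2/2$, Lemmas A.1 and C.1 give
$$
\mu\ge\tfrac14(p^2-F)\operatorname{var}g(\kappa)\gtrsim p^2w_2.
$$

Condition on the nine scales in a group. The summands of $A$ and $B$ remain bounded even functions of the Gaussian columns, and
$$
\mathbf E(A\mid\xi)=\tfrac p2\big(g(\kappa)-\tfrac13\big),\qquad \mathbf E(B\mid\xi)=0.
$$
Apply Lemma A.2 conditionally to the centered summands. Together with Lemma C.1, this yields
$$
\mathbf E(Y^2)\le\mathbf E(A^4)+\mathbf E(B^4)\lesssim p^4w_4+F^2\le p^4(w_4+r^{-2}).
$$

If $T_n\le z_\alpha$, then either $\sum_iY_i\le m\mu/2$ or $z_\alpha^2\sum_iY_i^2\ge m^2\mu^2/4$. By the inequalities of Chebyshev and Markov,
$$
\mathbf P(T_n\le z_\alpha)\le\frac{4(1+z_\alpha^2)\,\mathbf E(Y^2)}{m\mu^2},
$$
which proves the theorem. ∎

### C.2 Proof of Theorem 3

For part (a), apply Theorem 2. Over $\mathscr A(r,\epsilon)$, the bound is of order at most $1/(n\epsilon)+1/(nr^2\epsilon^2)$. Over $\mathscr T(r,\nu)$, Lemma C.2 makes it of order at most $1/n+\nu^2/(nr^2)$.

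For part (b), it suffices to find an alternative and a null law whose $n$-fold products are at total variation distance $o(1)$. Let $d=\min\{p,\lceil2r\rceil\}\le3r$. Partition the coordinates into $d$ blocks of nearly equal size, and let $R_0$ have entries one within blocks and zero elsewhere. If $d=p$, then $\mathtt r(R_0)=p$. Otherwise,
$$
\|R_0\|_F^2\le p\lceil p/d\rceil\le2p^2/d\le p^2/r.
$$
In both cases $\mathtt r(R_0)\ge r$. An observation with matrix $R_0$ consists of repeated coordinates of $\xi\zeta$, where $\zeta\sim N(0,I_d)$.

Suppose $\nu/(r\sqrt n)\to\infty$. Lemma C.3 and Pinsker's inequality bound the distance between the $t$ and normal samples by $O(d\sqrt n/\nu)=o(1)$. This proves the claim for $\mathscr T(r,\nu)$.

If $\epsilon/\epsilon_n^*\to0$, then $\min\{n\epsilon,r\sqrt n\,\epsilon\}\to0$. When the second term is the smaller one, use the preceding construction with $\nu=c/\epsilon$. Here $c$ is an absolute constant chosen by Lemma C.2 so that $w_2\ge\epsilon$. When the first term is the smaller one, let $\xi=e$ with probability $\epsilon$ and $\xi=1$ otherwise. Then $w_2\ge\epsilon$, and the total variation distance is at most $n\epsilon$. ∎

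### C.3 Supporting lemmas

**Lemma C.1.** *We have $\operatorname{var}g(\kappa)\ge w_2/(12\pi^2)$ and $\mathbf E(g(\kappa)-1/3)^4\lesssim w_4$.*

*Proof.* Let $\theta_1,\theta_2,\theta_3$ be the angles of the acute triangle with vertices $\xi_1\mathbf e_1,\xi_2\mathbf e_2,\xi_3\mathbf e_3\in\mathbb R^3$. Then $\cos\theta_1=\kappa$, so
$$
g(\kappa)-\tfrac13=\tfrac2\pi\big(\tfrac\pi3-\theta_1\big).
$$
Moreover, $\cot\theta_i$ equals $\xi_i^2$ divided by twice the area. Hence $2\log(\xi_1/\xi_2)=\log\cot\theta_1-\log\cot\theta_2$.

Let $\delta=\max_i|\theta_i-\pi/3|$. The derivative of $\log\cot$ is at most $4$ in absolute value on $[\pi/4,5\pi/12]$. So $\delta\le\pi/12$ implies $|\log(\xi_1/\xi_2)|\le4\delta$, while $\delta>\pi/12$ implies $4\delta>1$. Therefore
$$
w_2\le16\,\mathbf E(\delta^2)\le48\,\mathbf E(\theta_1-\pi/3)^2=12\pi^2\operatorname{var}g(\kappa).
$$

Finally, $g(\kappa)-1/3$ is a bounded smooth function of $(\log(\xi_2/\xi_1),\log(\xi_3/\xi_1))$ that vanishes at the origin. Its absolute value is thus at most a constant times $\sum_{i=2,3}\min\{1,|\log(\xi_i/\xi_1)|\}$. This gives the second claim. ∎

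**Lemma C.2.** *For the $t$ copula with $\nu\ge1$, we have $w_2\asymp1/\nu$ and $w_4\lesssim1/\nu^2$.*

*Proof.* For even $k$, the $k$th cumulant of $\log\chi^2_\nu$ is $(k-1)!\sum_{i\ge0}(\nu/2+i)^{-k}$. Thus $V=\log(\xi_1/\xi_2)$ satisfies $\mathbf E(V^2)\asymp1/\nu$ and $\mathbf E(V^4)\lesssim1/\nu^2$. This gives both upper bounds. The Paley–Zygmund inequality gives $\mathbf P(V^2\ge\frac12\mathbf EV^2)\gtrsim1$, and hence $w_2\gtrsim1/\nu$. ∎

**Lemma C.3.** *Let $t_{\nu,d}$ be the $t$ distribution on $\mathbb R^d$ with scatter matrix $I_d$. If $\nu\ge\max\{d,20\}$, then $\mathrm{KL}(t_{\nu,d}\,\|\,N(0,I_d))\lesssim d^2/\nu^2$.*

*Proof.* With $S=\|x\|^2$, the gradient of the log density ratio is $x(S-d)/(\nu+S)$. By Lemma F.4, the divergence is at most $\mathbf E\big(S(S-d)^2\big)/(2\nu^2)$.

Under $t_{\nu,d}$, we have $S=\chi^2_d/\gamma$ with an independent $\gamma\sim\chi^2_\nu/\nu$. For $\nu\ge20$, we have $\|1/\gamma\|_{L^8}\lesssim1$ and $\|1-\gamma\|_{L^8}\lesssim\nu^{-1/2}$. Consequently,
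$$
\|S\|_{L^2}\lesssim d,\qquad\|S-d\|_{L^4}\lesssim\sqrt d+d/\sqrt\nu\lesssim\sqrt d.
$$
The Cauchy–Schwarz inequality completes the proof. ∎

## D Proof of Theorem 4

Let $|G|_*$ be the Euclidean norm obtained from (3) by changing the minus sign to a plus sign. Then $|[G,H]|\le|G|_*|H|_*$. Under $\mathsf H_0$, let $\zeta_1,\dots,\zeta_p\in\mathbb R^\ell$ be the Gaussian columns of the first $\ell$ observations in a group. Define
$$
\eta=\Gamma-M,\qquad G=\sum_j\Gamma(\zeta_j),\qquad N=\sum_j\eta(\zeta_j).
$$
Then $\widehat G=G-N$. Writing $U$ for the average of $G_{ii'}^2$ over $i\ne i'$, we have
$$
W=\sum_{i=1}^\ell(G_{ii}^2-2F)-2\ell(U-F)+\Xi+\frac{\sqrt\ell}{\log n}Y,\qquad \Xi=[N,N]-2[G,N]. \tag{6}
$$

### D.1 The null distribution

Take any sequence of null laws, and put $\sigma^2=\operatorname{var}(W)$. Lemma D.1 gives
$$
\frac{\mathbf E(W^4)}{K\sigma^4}\lesssim\frac{\log^8n}{K}\to0,\qquad \frac{\sqrt K\,|\mathbf EW|}{\sigma}\lesssim\sqrt{K/\ell}\,\log^3n\to0 .
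$$
Lyapunov's theorem yields $\sum_iW_i/(\sigma\sqrt K)\Rightarrow N(0,1)$, and Chebyshev's inequality yields
$$
\frac{1}{K\sigma^2}\sum_iW_i^2\xrightarrow{\mathbf P}1. \tag{7}
$$
Since the sequence was arbitrary and $\Phi$ is continuous, part (a) follows. ∎

**Lemma D.1.** *Under $\mathsf H_0$,*
$$
|\mathbf EW|\lesssim F\log^2n,\qquad\|W\|_{L^4}\lesssim F\sqrt\ell\log n,\qquad\operatorname{var}(W)\gtrsim F^2\ell/\log^2n.
$$

*Proof.* The variance bound follows from (5), because $Y$ is independent of $\widehat G$.

Next, $G_{ii}=\|\mathbf z_i\|^2-p$ and $G_{ii'}=\langle\mathbf z_i,\mathbf z_{i'}\rangle$ have second moments $2F$ and $F$. Hence $\mathbf EW=\mathbf E\Xi$. We have $\mathbf E(\Gamma(\zeta_j)\mid\zeta_k)=R_{jk}^2\Gamma(\zeta_k)$, and $\eta(\zeta_1)$ has conditional mean zero given the ranks of $\zeta_1$. Therefore
$$
\mathbf E[G,N]=F\,\mathbf E[\Gamma(\zeta_1),\eta(\zeta_1)]=F\,\mathbf E[\eta(\zeta_1),\eta(\zeta_1)].
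$$
Both $\Gamma$ and $\eta$ are even and centered. Lemmas A.2 and D.2 thus give
$$
\big\||G|_*\big\|_{L^8}\lesssim\sqrt{F\ell},\qquad\big\||N|_*\big\|_{L^8}\lesssim\sqrt F\log n.
$$
It follows that $|\mathbf E\Xi|\lesssim F\log^2n$ and $\|\Xi\|_{L^4}\lesssim F\sqrt\ell\log n$.

By Lemma A.2, each entry of $G$ has $L^8$ norm $O(\sqrt F)$. The first term in (6) is a sum of $\ell$ centered i.i.d. variables, so its $L^4$ norm is $O(F\sqrt\ell)$. The same bound holds for the second term, since the U-statistic $U$ is an average of sample means over $\lfloor\ell/2\rfloor$ disjoint pairs. The last term is bounded by (5). ∎

**Lemma D.2.** *For $\zeta\sim N(0,I_\ell)$ and $2\le q<\infty$, we have $\||\Gamma(\zeta)|_*\|_{L^q}\lesssim\sqrt\ell$ and $\||\eta(\zeta)|_*\|_{L^q}\lesssim\log\ell$.*

*Proof.* The first bound follows from $|\Gamma(\zeta)|_*^2\le\sum_i(\zeta_i^2-1)^2+2\|\zeta\|^4/(\ell-1)$.

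For the second, let $\zeta^\uparrow$ be the vector of order statistics, and put $\mu=\mathbf E\zeta^\uparrow$ and $D=\zeta^\uparrow-\mu$. Order statistics are independent of ranks. So, after a simultaneous permutation of rows and columns, $\eta(\zeta)$ equals $H-\mathbf EH$, where $H=D(\zeta^{\uparrow})^\top+\mu D^\top$. For any vectors $u,v$, we have $|uv^\top|_*=|vu^\top|_*\le\sqrt5\,\|u\|\,\|v\|_\infty$. Hence
$$
|H|_*\le\sqrt5\,\|D\|\,(\|\zeta\|_\infty+\|\mu\|_\infty).
$$

The last factor has $L^{2q}$ norm $O(\sqrt{\log\ell})$. Also, $\mathbf E\|D\|^2\lesssim\log\ell$ by Lemma F.5. Sorting is a Euclidean contraction, so $\|D\|$ is a 1-Lipschitz function of $\zeta$. Gaussian concentration then gives $\|D\|_{L^{2q}}\lesssim\sqrt{\log\ell}$, and Hölder's inequality completes the proof. ∎

### D.2 Local power

We first work under $N(0,I_p)$, where $F=p$ and the columns $\zeta_j$ are independent. Put
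$$
D_i=\|\mathbf z_i\|^2-p,\qquad S_n=\frac{1}{p\sqrt{8n}}\sum_{i=1}^n(D_i^2-2p).
$$
We have $\operatorname{var}(D_i^2)=8p^2+48p$, and the moments of $D_i/\sqrt p$ are bounded. Thus $S_n\Rightarrow N(0,1)$.

*Step 1: $\widetilde T_n=S_n+o_{\mathbf P}(1)$.* We show that each of the last three terms in (6) has variance $o(\ell p^2)$. For the term involving $Y$, this follows from (5). For the term involving $U$, note that $\mathbf E(G_{12}^2\mid\mathbf z_1)=\|\mathbf z_1\|^2$ has variance $2p$. The variance formula for U-statistics therefore gives $\operatorname{var}(\ell U)\lesssim\ell p+p^2$.

For the remaining term, write $\Xi=\sum_{j,k}J(\zeta_j,\zeta_k)$, where
$$
J(y,y')=[\eta(y),\eta(y')]-[\Gamma(y),\eta(y')]-[\eta(y),\Gamma(y')].
$$
This kernel is symmetric and has mean zero in each argument. For a fixed symmetric matrix $H$,
$$
\mathbf E[H,\Gamma(\zeta_1)]^2=2\sum_iH_{ii}^2+\frac{8}{(\ell-1)^2}\sum_{i\ne i'}H_{ii'}^2\le2|H|_*^2 .
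$$
Lemma D.2 now gives $\mathbf EJ(\zeta_1,\zeta_2)^2\lesssim\log^4n$ and $\mathbf EJ(\zeta_1,\zeta_1)^2\lesssim\ell\log^2n$. The off-diagonal terms of $\Xi$ indexed by distinct unordered pairs are uncorrelated, and the diagonal terms are independent. Hence
$$
\operatorname{var}(\Xi)\lesssim p^2\log^4n+p\ell\log^2n=o(\ell p^2).
$$

It follows that $\sigma^2=(8+o(1))\ell p^2$. In addition, $K|\mathbf EW|=o(p\sqrt n)$, and at most $10K$ observations are absent from the first term of (6) across all groups. Thus $\sum_iW_i=p\sqrt{8n}\,(S_n+o_{\mathbf P}(1))$, and (7) completes this step.

*Step 2: the likelihood ratio.* Let $\Lambda_n$ be the log likelihood ratio of $t_{\nu,p}^{\otimes n}$ to $N(0,I_p)^{\otimes n}$, and put $\nu'=\nu+p$. Up to an additive constant, its $i$th summand is
$$
\frac{D_i}2-\frac{\nu'}2\log\Big(1+\frac{D_i}{\nu'}\Big)=\frac{D_i^2}{4\nu'}+O\Big(\frac{|D_i|^3}{\nu'^2}\Big).
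$$
The expansion is valid because $D_i/\nu'\ge-1/2$ for large $n$. The remainders have total $L^1$ norm $O(np^{3/2}/\nu^2)=O(p^{-1/2})$. So, for some constants $c_n$,
$$
\Lambda_n=c_n+hS_n+o_{\mathbf P}(1). \tag{8}
$$

We have $\mathbf E(e^{\Lambda_n})=1$, so $c_n$ is bounded above. Lemma C.3 gives $\mathbf E(\Lambda_ne^{\Lambda_n})\lesssim np^2/\nu^2=O(1)$, so $e^{\Lambda_n}$ is uniformly integrable. Any subsequential limit $c\in[-\infty,\infty)$ of $c_n$ must therefore satisfy $e^{c+h^2/2}=1$. Hence $c_n\to-h^2/2$.

By (8), Step 1 and Le Cam's third lemma, $\widetilde T_n\Rightarrow N(h,1)$ under the alternative. The same argument shows that the Neyman–Pearson test, which rejects for large $\Lambda_n$, has limiting power $\Phi(h-z_\alpha)$. This proves part (b). ∎

## E Proof of Proposition 1

Transform the margins to be uniform, and let $H_S$ be the empirical distribution function of the coordinates in $S$. Put $\delta=\lambda_n/4$. By Hoeffding's inequality, with probability at least
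$$
1-2\sum_{s\ge1}(np)^s e^{-2ns\delta^2}=1-2\sum_{s\ge1}(np)^{-7s}\ge1-\frac1n,
$$
we have $|H_S-C_S|\le\sqrt{|S|}\,\delta$ on the grid $\{1/n,\dots,1\}^S$ for every $S$.

Work on this event. Copulas are monotone and 1-Lipschitz in each coordinate, so $\|H_S-C_S\|_\infty\le\sqrt{|S|}\,\delta+|S|/n$. Taking $|S|=1$ shows that each transformed observation is within $\delta+1/n$ of its rank divided by $n$. Thus $\widehat C_S(u)$ lies between the values of $H_S$ at the two points obtained by shifting every coordinate of $u$ by $\pm(\delta+1/n)$. It follows that
$$
\|\widehat C_S-C_S\|_\infty\le\sqrt{|S|}\,\delta+|S|(\delta+2/n)\le|S|\lambda_n .
$$
Both claims follow from the triangle inequality. ∎

## F Background results

**Lemma F.1** (Cheng, 1969). *Let $(V_1,\dots,V_4)$ be centered normal with covariance matrix $\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)\otimes\left(\begin{smallmatrix}1&\kappa\\\kappa&1\end{smallmatrix}\right)$, where $|\rho|\le1$ and $0<\kappa<1$. Then*
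$$
\mathbf E\operatorname{sgn}(V_1V_2V_3V_4)=g(\kappa)^2+g(\rho)^2-g(\kappa\rho)^2.
$$

*Proof.* We recall the short argument. By the formula of Plackett (1954), the derivative of the left side with respect to a correlation $\rho_{ab}$ is $g'(\rho_{ab})\,g(\rho_{cd\cdot ab})$, where $\rho_{cd\cdot ab}$ is the partial correlation of the other two variables. Inverting the Kronecker product shows that this partial correlation is $\rho$ for the two pairs with correlation $\rho$, and $-\kappa\rho$ for the two pairs with correlation $\kappa\rho$.

The derivative in $\rho$ is therefore $2g'(\rho)g(\rho)-2\kappa g'(\kappa\rho)g(\kappa\rho)$. Integrate from $\rho=0$, where the value is $g(\kappa)^2$, and extend to $|\rho|=1$ by continuity. ∎

**Lemma F.2** (Meyer's inequalities, Nualart, 2006, Theorem 1.5.1; Pisier, 1986). *Let $2\le q<\infty$. Under a standard Gaussian measure of any dimension, every scalar polynomial $U$ and every vector-valued polynomial $V$ satisfy*
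$$
\|\nabla^2U\|_{L^q}\lesssim\|LU\|_{L^q}\lesssim\|\nabla^2U\|_{L^q}+\|U\|_{L^q},\qquad\|V-\mathbf EV\|_{L^q}\lesssim\|\nabla V\|_{L^q},
$$
*with constants depending only on $q$.*

If $U$ is even and centered, then $\nabla U$ is also centered. Two applications of the last inequality then give $\|U\|_{L^q}\lesssim\|\nabla^2U\|_{L^q}$, and so
$$
\|LU\|_{L^q}\asymp\|\nabla^2U\|_{L^q}. \tag{9}
$$

**Lemma F.3** (Shao, 2005). *If $Y_1,\dots,Y_m$ are i.i.d. with mean zero and variance $\sigma^2>0$, then*
$$
\sup_t\Big|\mathbf P\Big(\frac{\sum_iY_i}{(\sum_iY_i^2)^{1/2}}\le t\Big)-\Phi(t)\Big|\lesssim\frac{\mathbf E|Y_1|^3}{\sigma^3\sqrt m}.
$$

**Lemma F.4** (Gross, 1975). *If $P$ has a smooth positive density $f$ with respect to $N(0,I_d)$, then $\mathrm{KL}(P\,\|\,N(0,I_d))\le\frac12\mathbf E_P\|\nabla\log f\|^2$.*

**Lemma F.5** (Bobkov and Ledoux, 2019). *The empirical measure $\mu_\ell$ of $\ell\ge3$ independent standard normal variables satisfies $\mathbf E\,W_2^2(\mu_\ell,N(0,1))\lesssim(\log\log\ell)/\ell$, where $W_2$ is the quadratic Wasserstein distance.*

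Since $W_2^2(\mu_\ell,N(0,1))=\sum_i\int_{(i-1)/\ell}^{i/\ell}(\zeta_i^\uparrow-\Phi^{-1}(u))^2\,du$, this implies $\sum_i\operatorname{var}(\zeta_i^\uparrow)\lesssim\log\ell$.
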